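\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\Derb}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Derlb}{\mathsf{D}^{\mathrm{lb}}}
\newcommand{\SSi}{\mathrm{SS}}
\newcommand{\dSS}{\dot{\mathrm{SS}}}
\newcommand{\dT}{\dot{T}}
\newcommand{\dTM}{\dot{T}^*M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ori}{\mathrm{or}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rhom}{\RR\mathscr{H}\!\mathit{om}}
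\newcommand{\ltens}{\mathbin{\overset{\mathrm{L}}{\otimes}}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\cl}{\colon}

\title{Sheaf quantization of Hamiltonian isotopies\\ by plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a homogeneous Hamiltonian isotopy of the punctured cotangent bundle
of a manifold $M$, indexed by an open interval $I\ni0$. A theorem of
Guillermou, Kashiwara and Schapira attaches to it a unique sheaf on
$M\times M\times I$ which starts from the constant sheaf on the diagonal and is
microsupported, away from the zero-section, on the Lagrangian graph of the
isotopy. We give a short proof of this theorem, with no compactness
assumption. For an isotopy close to the identity, the sheaf is given by a
formula: it is a superposition of constant sheaves on half-spaces. The general
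case and the unicity follow by composing kernels.
\end{abstract}

\section*{Introduction}

Many applications of the microlocal theory of sheaves~\cite{KS90} to symplectic
topology rest on the quantization theorem of Guillermou, Kashiwara and Schapira
\cite[Th.~3.7, Prop.~3.2]{GKS12}, which followed the work of
Tamarkin~\cite{Ta08}; see~\cite{Gu23} for several of them. Starting from a
homogeneous Hamiltonian isotopy $\Phi=\{\phi_t\}_{t\in I}$ of $\dTM$, with
Lagrangian graph $\Lambda_\Phi$, the theorem provides a unique locally bounded
complex $K$ on $M\times M\times I$ such that $K|_{t=0}\simeq\cor_\Delta$ and
every non-zero covector of $\SSi(K)$ lies in $\Lambda_\Phi$.

The difficulty is to construct $K$ near $t=0$, where the projection of
$\Lambda_\Phi$ to the base may be very singular. In~\cite{GKS12} this is done
indirectly. An auxiliary contact transformation turns the conormal bundle of the
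diagonal into that of a hypersurface, the hypersurface is deformed, and the
auxiliary transformation is undone. The last step requires inverting a kernel,
for which the theory of quantized contact transformations and simple sheaves
\cite[Ch.~7]{KS90} is used. The short-time solutions are then glued by means of
a unicity statement, proved beforehand by duality. Expositions may be found
in~\cite{Vi11} and, for compact $M$, in~\cite[\S4.1]{Zh18}.

In this paper we write down the short-time kernel directly. Suppose that
$M=\R^n$, write $\phi_t(y;\eta)=(x_t;\xi_t)$ and let $q$ be the projection which
forgets $\eta\in\R^n$. The kernel is
\[
K=\RR q_!\,\cor_{\{S\ge0\}}[n],\qquad
S(x,y,\eta,t)=\langle\xi_t,\,x-x_t\rangle,
\]
with $S=0$ for $\eta=0$. At $t=0$ we have $S=\langle\eta,x-y\rangle$, and we
find $\cor_\Delta$ because a closed half-space has no cohomology with compact
support. The microsupport is bounded by the critical points of $S$ in $\eta$,
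and these give $\Lambda_\Phi$ as long as $\partial\xi_t/\partial\eta$ is
invertible. The formula makes sense on any manifold in normal coordinates
centered at $y$. An arbitrary isotopy is a locally finite product of isotopies
to which it applies, and we compose the corresponding kernels. Unicity comes
last and is formal, since the kernel of $\Phi^{-1}$ is then available.

Thus there is no auxiliary transformation to invert and no hypersurface to
deform. Microlocalization, simple sheaves, constructibility and duality play no
part in existence or unicity. From the microlocal theory we take only the five
basic estimates listed in Proposition~\ref{pro:SS}.

Let us say where the ingredients come from. The formula above imitates the
parametrix of Lax~\cite{La57}, and $S$ is a real phase function of the kind
studied by Laptev, Safarov and Vassiliev~\cite{LSV94}. At $t=0$ it computes the
Fourier--Sato transform of a constant sheaf~\cite[\S3.7]{KS90}. Attaching a
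sheaf to a generating function is a familiar device; the closest use of it that
we know is by Chiu~\cite{Ch17,Ch21}, who quantizes non-homogeneous flows in this
way in Tamarkin's category. Cutting an isotopy into small pieces goes back to
Chaperon~\cite{Cha84}, and is done for kernels in~\cite{Zh18}. Deducing unicity
from a quantization of the inverse isotopy is a known argument, see for
instance the proof of~\cite[Th.~A.1]{LZ26}. The formal properties
in~\S\ref{sec:formal}, the cut-off of the Hamiltonian and the final passage to
the limit follow~\cite{GKS12}, and we prove them again. Our contribution is the
short-time construction of Section~\ref{sec:waves}, which to our knowledge has
not been used to prove this theorem, and the resulting order of the argument.

\section{Sheaves, kernels and isotopies}

Manifolds are of class $\mathrm{C}^\infty$ and countable at infinity. We fix a
commutative unital ring $\cor$ of finite global dimension, an open interval
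$I\subset\R$ containing $0$, and a manifold $M$ of dimension $n$, which we endow
with a Riemannian metric. We write $\Delta$ for the diagonal of $M\times M$,
$\ori_M$ for the orientation sheaf, $\pi\cl T^*M\to M$ for the cotangent bundle,
$\dTM$ for the complement of its zero-section, $p\mapsto p^a$ for the antipodal
map and $\alpha$ for the Liouville form. The coordinates on $T^*I$ are
$(t;\tau)$. A \emph{box} is a set $U\times J$, where $U$ is a relatively compact
open subset of $M$ and $J\ni0$ is a relatively compact open subinterval of $I$.

\subsection{Microsupport (\cite[\S5.1--\S5.4]{KS90})}

For a manifold $N$, let $\Derlb(\cor_N)$ be the category of those objects of the
derived category of sheaves of $\cor$-modules which are bounded on each
relatively compact open set. For such an object $F$, we denote by $\dSS(F)$ its
microsupport $\SSi(F)$ with the zero-section removed. The following statements
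are \cite[Prop.~5.1.3, 5.3.3, 5.4.4, 5.4.5, 5.4.14]{KS90}, in this order. They
are local (on $N'$ in the case of~(iii)), so they hold for locally bounded
objects.

\begin{proposition}\label{pro:SS}
Let $u\cl N\to N'$ be a morphism of manifolds and let $F,F'\in\Derlb(\cor_N)$.
\begin{enumerate}[{\rm(i)}]
\item In a distinguished triangle, the microsupport of each term is contained in
the union of those of the other two.
\item If $g\cl N\to\R$ is $\mathrm{C}^\infty$ and $dg\neq0$ on $\{g=0\}$, then
$\dSS(\cor_{\{g\ge0\}})=\{c\,dg(e);\ g(e)=0,\ c>0\}$.
\item If $u$ is proper on $\Supp(F)$ and $\theta\in\SSi(\RR u_!F)$ is a covector
at $b\in N'$, then the pull-back $u^*\theta$ belongs to $\SSi(F)$ at some point
of $u^{-1}(b)$.
\item Let $u$ be a submersion. For $G\in\Derlb(\cor_{N'})$, the set
$\SSi(u^{-1}G)$ consists of the pull-backs of the covectors of $\SSi(G)$. If all
covectors of $\SSi(F)$ vanish on the fibers of $u$, then the sheaves $H^i(F)$
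are locally constant on these fibers.
\item If $\SSi(F)\cap\SSi(F')^a$ is contained in the zero-section, then
$\SSi(F\ltens F')\subset\SSi(F)+\SSi(F')$.
\end{enumerate}
\end{proposition}

Let $J\ni0$ be an open interval. For $F\in\Derlb(\cor_{N\times J})$ we set
$F_t=F|_{N\times\{t\}}$. If $F_0$ is bounded, then
\begin{equation}\label{eq:const}
\SSi(F)\subset\{\tau=0\}\quad\text{implies}\quad F\simeq F_0\boxtimes\cor_J .
\end{equation}
Indeed, by~(iv) the $H^i(F)$ are constant on the lines $\{x\}\times J$. Hence $F$
is bounded, and it is an inverse image from $N$ by~\cite[Prop.~2.7.8]{KS90}.

\subsection{Kernels (\cite[\S3.6]{KS90})}

Let $\KK$ be the full subcategory of $\Derlb(\cor_{M\times M\times I})$ formed by
the objects on whose support the map $(x,y,t)\mapsto(y,t)$ is proper. Let
$q_{12}$, $q_{23}$, $q_{13}$ send $(x,z,y,t)\in M^3\times I$ to $(x,z,t)$,
$(z,y,t)$, $(x,y,t)$ respectively. For $K,L\in\KK$ we set
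\[
K\circ L=\RR q_{13!}\bigl(q_{12}^{-1}K\ltens q_{23}^{-1}L\bigr).
\]
The map $q_{13}$ is proper on the support of the tensor product, and
$K\circ L\in\KK$. By base change and the projection formula, this operation is
associative, with unit $\cor_{\Delta\times I}$, and $(K\circ L)_t$ is the usual
composition $K_t\circ L_t$. For a box $U\times J$, the restriction of $K\circ L$
to $M\times U\times J$ depends only on $K$ and on $L|_{M\times U\times J}$.

\subsection{Homogeneous Hamiltonian isotopies}

Let $\GG$ be the set of $\mathrm{C}^\infty$-maps $\Phi\cl\dTM\times I\to\dTM$
such that each $\phi_t=\Phi(\cdot,t)$ is a homogeneous symplectic isomorphism
and $\phi_0=\id$. It is a group for the law $\Phi\Psi=\{\phi_t\circ\psi_t\}_t$.
For $\Phi\in\GG$ we set
\[
x_t(p)=\pi(\phi_t(p)),\qquad
h_\Phi(p,t)=\langle\alpha,\partial_t\phi_t(p)\rangle .
\]
A homogeneous symplectic map preserves $\alpha$. This and the chain rule give
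\begin{align}
\Phi^*\alpha&=\alpha+h_\Phi\,dt,\label{eq:alpha}\\
h_{\Phi\Psi}(p,t)&=h_\Phi(\psi_t(p),t)+h_\Psi(p,t).\label{eq:chain}
\end{align}
The Lagrangian graph of $\Phi$ is the conic set
\begin{equation}\label{eq:Lambda}
\Lambda_\Phi=\bigl\{\bigl(\phi_t(p),\,p^a,\,(t;-h_\Phi(p,t))\bigr);\
p\in\dTM,\ t\in I\bigr\}\subset T^*(M\times M\times I).
\end{equation}
Note that $h_\Phi(p,t)$ is the value at $(\phi_t(p),t)$ of the homogeneous
Hamiltonian of $\Phi$ (Lemma~\ref{le:flow}).

\section{Deformation of the diagonal by plane waves}\label{sec:waves}

The map $(y,w)\mapsto(\exp_yw,y)$ identifies an open neighborhood of the
zero-section of $TM$ with an open neighborhood $W$ of $\Delta$. We fix such a
$W$ and denote by $v_y(x)\in T_yM$ the vector corresponding to $(x,y)\in W$.
Thus $v_y$ is a chart on $W_y=\{x;\,(x,y)\in W\}$. It vanishes only at $y$, where
its differential is the identity.

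Let $\Phi\in\GG$, $p=(y;\eta)\in\dTM$ and $t\in I$. If $x_t(p)\in W_y$, we denote
by
\[
(X;\Xi)=(X(p,t);\Xi(p,t))\in T_yM\times T^*_yM
\]
the covector $\phi_t(p)$ read in the chart $v_y$. In other words,
$X=v_y(x_t(p))$ and $\phi_t(p)=\Xi\circ dv_y(x_t(p))$. The maps $X$ and $\Xi$ are
$\mathrm{C}^\infty$ in $(p,t)$ and homogeneous in $\eta$, of degree $0$ and $1$.
When $\phi_t=\id$, we have $X=0$ and $\Xi=\eta$.

\begin{definition}
We say that $\Phi$ is \emph{small} if, for all $p=(y;\eta)\in\dTM$ and $t\in I$,
\begin{equation}\label{eq:small}
x_t(p)\in W_y\quad\text{and}\quad\det(\partial\Xi/\partial\eta)(p,t)\neq0 .
\end{equation}
\end{definition}

In the rest of this section $\Phi$ is small. Consider the vector bundle
\[
q\cl E=\{(x,p,t)\in M\times T^*M\times I;\ (x,\pi(p))\in W\}\to W\times I,
\]
whose fiber at $(x,y,t)$ is $T^*_yM$. On the complement $\dot E$ of its
zero-section we define a function, homogeneous of degree $1$ in $\eta$, by
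\begin{equation}\label{eq:S}
S(x,p,t)=\langle\,\Xi(p,t),\ v_y(x)-X(p,t)\,\rangle .
\end{equation}

\begin{lemma}\label{le:phase}
Let $e\in\dot E$ satisfy $d_\eta S(e)=0$. Then $dS(e)$ is the pull-back by $q$ of
a covector of $\Lambda_\Phi$.
\end{lemma}

\begin{proof}
Write $e=(x,p,t)$ and $p=(y;\eta)$. The form $\phi_t^*\alpha=\alpha$ vanishes on
the fiber $\dT^*_yM$. In the chart $v_y$ this reads
$\langle\Xi,d_\eta X\rangle=0$, so that
\[
d_\eta S=\langle d_\eta\Xi,\ v_y(x)-X\rangle .
\]
By~\eqref{eq:small} we get $v_y(x)=X$. Hence $e$ lies on the graph
$\{x=x_t(p)\}$.

Along this graph, $S=0$ and $d_xS=\phi_t(p)$. Let us differentiate the identity
$S(x_t(p),p,t)=0$ with respect to $(p,t)$. By the definition of the Liouville
form, the term coming from $d_xS$ is $\Phi^*\alpha$. Therefore, by
\eqref{eq:alpha},
\[
d_{(p,t)}S=-\Phi^*\alpha=-\langle\eta,dy\rangle-h_\Phi\,dt .
\]
So $dS(e)$ is the pull-back of $(\phi_t(p),p^a,(t;-h_\Phi(p,t)))$.
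\end{proof}

Let $Z=E\setminus\{e\in\dot E;\ S(e)<0\}$. This is a closed set containing the
zero-section. We put
\begin{equation}\label{eq:P}
P=\RR q_!\cor_Z\otimes\ori_M[n]\in\Derb(\cor_{W\times I}),
\end{equation}
where $\ori_M$ is pulled back by $(x,y,t)\mapsto y$.

\begin{proposition}\label{pro:waves}
We have $P_0\simeq\cor_\Delta$ and $\dSS(P)\subset\Lambda_\Phi$.
\end{proposition}

\begin{proof}
(i) The fiber of $Z$ over $(x,y,0)$ is
$\{\eta\in T^*_yM;\ \langle\eta,v_y(x)\rangle\ge0\}$. For $x\neq y$ it is a closed
half-space, whose cohomology with compact support is zero. Hence $P_0$ is
supported by $\Delta$. Over $\Delta\times\{0\}\simeq M$, the set $Z$ is the whole
bundle $T^*M$. Since $\RR\pi_!\cor_{T^*M}\simeq\ori_M[-n]$, we obtain
$P_0\simeq\cor_\Delta$.

\smallskip\noindent
(ii) Let $q'\cl E'\to W\times I$ be the sphere bundle $\{|\eta|=1\}$ and set
$Z'=Z\cap E'$. The set $Z$ is the disjoint union of the zero-section and of
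$Z\cap\dot E\simeq Z'\times\R_{>0}$. This gives a distinguished triangle
\[
\RR q'_!\cor_{Z'}[-1]\to\RR q_!\cor_Z\to\cor_{W\times I}\xrightarrow{+1},
\]
so that $\dSS(P)=\dSS(\RR q'_!\cor_{Z'})$. Let $\theta$ belong to this set. The
map $q'$ is a proper submersion and $d_xS=\Xi\circ dv_y$ never vanishes. By
Proposition~\ref{pro:SS}~(ii) and~(iii), there are $e\in E'$ and $c>0$ such that
$S(e)=0$ and $q^*\theta=c\,dS(e)$ on $T_eE'$. Both sides vanish on the radial
vector $\eta\,\partial_\eta$, the second one by Euler's identity. Hence
$q^*\theta=c\,dS(e)$ on $T_eE$. In particular $d_\eta S(e)=0$, and
Lemma~\ref{le:phase} gives $\theta\in\Lambda_\Phi$.
\end{proof}

\section{Quantization of homogeneous Hamiltonian isotopies}

A \emph{quantization} of $\Phi\in\GG$ is an object
$K\in\Derlb(\cor_{M\times M\times I})$ such that
\begin{equation}\label{eq:quant}
\dSS(K)\subset\Lambda_\Phi\quad\text{and}\quad K_0\simeq\cor_\Delta .
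\end{equation}
This section is devoted to the proof of the following result.

\begin{theorem}[\cite{GKS12}]\label{th:main}
Let $\Phi\in\GG$.
\begin{enumerate}[{\rm(i)}]
\item There exists a quantization $K$ of $\Phi$.
\item Both projections $\Supp(K)\rightrightarrows M\times I$ are proper, and
$K\circ L\simeq L\circ K\simeq\cor_{\Delta\times I}$ for any quantization $L$ of
$\Phi^{-1}$.
\item If $K'$ is another quantization of $\Phi$, every isomorphism
$K_0\simeq K'_0$ extends in a unique way to an isomorphism $K\simeq K'$.
\end{enumerate}
\end{theorem}

If $n=0$, then $\Lambda_\Phi$ is empty and the theorem follows
from~\eqref{eq:const}. We assume from now on that $n\ge1$.

\subsection{Support and composition of quantizations}\label{sec:formal}

For $\Phi\in\GG$ we set
\[
B=\{(x_{st}(p),\pi(p),t);\ p\in\dTM,\ s\in[0,1],\ t\in I\}
\subset M\times M\times I .
\]

\begin{lemma}\label{le:support}
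\begin{enumerate}[{\rm(i)}]
\item The set $B$ is closed, and proper over $M\times I$ for each of the two
projections.
\item Let $V$ be an open neighborhood of $\Delta$ and let
$K\in\Derlb(\cor_{V\times I})$ satisfy~\eqref{eq:quant}. Then
$\Supp(K)\subset B$. In particular, every quantization belongs to $\KK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By homogeneity, $B$ is the image of $\{|p|=1\}\times[0,1]\times I$, and on
this space the map $(p,s,t)\mapsto(\pi(p),t)$ is proper. Hence $B$ is closed and
$(x,y,t)\mapsto(y,t)$ is proper on $B$. Exchanging $x$ and $y$ turns $B$ into the
corresponding set for $\Phi^{-1}$, which settles the other projection.

\smallskip\noindent
(ii) The set $B$ contains the projection of $\Lambda_\Phi$, and in particular
$\Delta\times\{0\}$. By Proposition~\ref{pro:SS}~(iv), the $H^i(K)$ are locally
constant outside $B$. If $(x,y,t)\in(V\times I)\setminus B$, the whole segment
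$\{(x,y,st);\ s\in[0,1]\}$ avoids $B$. Hence
$H^i(K)_{(x,y,t)}\simeq H^i(K)_{(x,y,0)}=0$.
\end{proof}

\begin{lemma}\label{le:comp}
If $K$ and $L$ are quantizations of $\Phi$ and $\Psi$, then $K\circ L$ is a
quantization of $\Phi\Psi$.
\end{lemma}

\begin{proof}
We have $(K\circ L)_0\simeq\cor_\Delta\circ\cor_\Delta\simeq\cor_\Delta$. By
Proposition~\ref{pro:SS}~(iv), the non-zero covectors of $\SSi(q_{12}^{-1}K)$ and
of $\SSi(q_{23}^{-1}L)$ at a point $(x,z,y,t)$ are respectively of the form
\[
\bigl(\phi_t(r),\,r^a,\,0,\,-h_\Phi(r,t)\bigr)\quad\text{and}\quad
\bigl(0,\,\psi_t(p),\,p^a,\,-h_\Psi(p,t)\bigr),
\]
with $r,p\in\dTM$. Two such covectors are never opposite, as their first
components show. By Proposition~\ref{pro:SS}~(v) and~(iii), the pull-back of any
$\theta\in\SSi(K\circ L)$ is thus the sum of one covector from each
microsupport, and the $z$-component of this sum is zero. Either both summands
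are zero and $\theta=0$, or both are non-zero and $r=\psi_t(p)$. In the second
case $\theta\in\Lambda_{\Phi\Psi}$ by~\eqref{eq:chain}.
\end{proof}

\begin{lemma}\label{le:unit}
Let $K$ be a quantization of $\Phi$. Let $U\subset M$ be open, let $J\subset I$
be an open interval containing $0$, and assume that $\phi_t(p)=p$ on
$\dT^*U\times J$. Then $K\simeq\cor_{\Delta\times I}$ on
$(M\times U\cup U\times M)\times J$.
\end{lemma}

\begin{proof}
Let $t\in J$. Since $\phi_t$ is injective, $\phi_t(p)\in\dT^*U$ implies
$p\in\dT^*U$, and for $p\in\dT^*U$ we have $h_\Phi(p,t)=0$. So $\tau=0$ on
$\SSi(K)$ over the set in question, and~\eqref{eq:const} applies.
\end{proof}

\subsection{Existence -- small isotopies}

\begin{proposition}\label{pro:small}
If $\Phi$ is small, the extension by zero of the object $P$ of~\eqref{eq:P} is a
quantization of $\Phi$.
\end{proposition}

\begin{proof}
By~\eqref{eq:small} we have $B\subset W\times I$. Hence $M\times M\times I$ is
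covered by two open sets, $W\times I$ and the complement of $B$. On the first one
the extension satisfies~\eqref{eq:quant}, by Proposition~\ref{pro:waves}. On the
second one it vanishes, by Lemma~\ref{le:support}~(ii).
\end{proof}

\subsection{Existence -- general case}

\begin{lemma}\label{le:factor}
Let $\Phi\in\GG$. There exist small isotopies $\Psi_1,\Psi_2,\dots$ such that,
for each box $U\times J$, we have $\Psi_1\cdots\Psi_m=\Phi$ on $\dT^*U\times J$
for all large $m$.
\end{lemma}

\begin{proof}
(i) Let $f$ be the homogeneous Hamiltonian of $\Phi$. Choose
$\mathrm{C}^\infty$-functions $\rho\cl M\times I\to\R_{\ge0}$ and
$\chi\cl\R\to\R$, with $\rho$ proper, $\chi=0$ on $\R_{\le0}$ and $\chi=1$ on
$\R_{\ge1}$. For $s\ge0$, let $\Phi_s\in\GG$ be the flow of the Hamiltonian
\[
\chi\bigl(s-\rho(\pi(p),t)\bigr)\,f(p,t)
\]
(see Lemma~\ref{le:flow}). It depends smoothly on $s$, and $\Phi_0$ is the unit
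of $\GG$. Given a box $U\times J$, the function $\rho(x_t(p),t)$ is bounded on
$\dT^*U\times J$ by homogeneity. For large $s$ the new Hamiltonian therefore
agrees with $f$ near the corresponding trajectories, and $\Phi_s=\Phi$ on
$\dT^*U\times J$.

\smallskip\noindent
(ii) Let $k\ge1$ be an integer and choose a box $U\times J$ containing
$\{\rho\le k\}$. For $s,s'\in[0,k]$, the isotopy $\Phi_s^{-1}\Phi_{s'}$ is the
identity over $M\setminus U$ and does not depend on $t$ on each component of
$I\setminus J$. Hence it is small as soon as it satisfies~\eqref{eq:small} on the
compact set $\{|p|=1,\ \pi(p)\in\overline U,\ t\in\overline J\}$. Condition
\eqref{eq:small} is open in $(s,s',p,t)$ and holds for $s=s'$. So there is
$\delta_k>0$ such that $\Phi_s^{-1}\Phi_{s'}$ is small whenever $s,s'\in[0,k]$
and $|s-s'|\le\delta_k$.

Divide each interval $[k-1,k]$ into finitely many steps of length at most
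$\delta_k$. We get a sequence $0=s_0<s_1<\cdots$ tending to infinity, and we set
$\Psi_m=\Phi_{s_{m-1}}^{-1}\Phi_{s_m}$. Then $\Psi_1\cdots\Psi_m=\Phi_{s_m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}~{\rm(i)}]
Take $\Psi_m$ as in Lemma~\ref{le:factor} and let $L^{(m)}$ be its quantization
given by Proposition~\ref{pro:small}. By Lemma~\ref{le:comp},
\[
K^{(m)}=L^{(1)}\circ\cdots\circ L^{(m)}
\]
is a quantization of $\Psi_1\cdots\Psi_m$. We shall see that this sequence is
locally stationary, and pass to the limit.

Choose an increasing sequence of boxes $U_j\times J_j$ covering $M\times I$, and
integers $m_1<m_2<\cdots$ such that $\Psi_1\cdots\Psi_m=\Phi$ on
$\dT^*U_j\times J_j$ for all $m\ge m_j$. Set $O_j=M\times U_j\times J_j$. Then
$K^{(m_j)}$ satisfies~\eqref{eq:quant} over $O_j$. For $m>m_j$, the isotopy
$\Psi_m$ is the identity on $\dT^*U_j\times J_j$. By Lemma~\ref{le:unit} we have
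$L^{(m)}\simeq\cor_{\Delta\times I}$ on $O_j$, hence $K^{(m)}\simeq K^{(m-1)}$ on
$O_j$.

Let $F^j$ be the extension by zero of $K^{(m_j)}|_{O_j}$. By adjunction we obtain
morphisms $u_j\cl F^j\to F^{j+1}$ which are isomorphisms on $O_j$. Let $K$ be a
cone of the endomorphism $\id-\bigoplus_ju_j$ of $\bigoplus_jF^j$. Then
$H^i(K)\simeq\varinjlim_jH^i(F^j)$, so $F^j\to K$ is an isomorphism on $O_j$. It
follows that $K$ is locally bounded and that $\dSS(K)\subset\Lambda_\Phi$.
Finally, $K_0$ is a local system of rank one on $\Delta\simeq M$ which is trivial
on each $U_j$. Every loop is contained in some $U_j$, so that
$K_0\simeq\cor_\Delta$.
\end{proof}

\subsection{Invertibility and unicity}

\begin{proof}[Proof of Theorem~\ref{th:main}~{\rm(ii)} and~{\rm(iii)}]
Let $K$ be any quantization of $\Phi$. The properness is given by
Lemma~\ref{le:support}. Let $L$ be a quantization of $\Phi^{-1}$, which exists
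by~(i). By Lemma~\ref{le:comp}, $K\circ L$ and $L\circ K$ are quantizations of
the unit of $\GG$. By Lemma~\ref{le:unit} they are isomorphic to
$\cor_{\Delta\times I}$. This proves~(ii).

For~(iii) it is enough to show that the restriction map
\[
\Hom(K,K')\to\Hom(K_0,K'_0)
\]
is bijective for any two quantizations $K,K'$ of $\Phi$. By~(ii), the functor
$F\mapsto L\circ F$ is an autoequivalence of $\KK$ which sends both $K$ and $K'$
to $\cor_{\Delta\times I}$. Moreover $(L\circ F)_0\simeq F_0$, functorially in
$F$. We may therefore assume that $K=K'=\cor_{\Delta\times I}$. The map is then
the isomorphism $H^0(M\times I;\cor)\to H^0(M;\cor)$.
\end{proof}

\begin{remark}
In \cite[Prop.~3.2]{GKS12} the inverse of $K$ is described as the dual kernel
$K^\vee=\sigma^{-1}\rhom(K,\ori_M[n]\boxtimes\cor_{M\times I})$, where $\sigma$
exchanges $x$ and $y$. We did not need this description, but it is easily
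recovered. By \cite[Prop.~5.4.14]{KS90}, applying $\rhom(\cdot,G)$ with $G$
locally constant sends the microsupport into its antipodal image. Together
with~\eqref{eq:chain}, this gives $\dSS(K^\vee)\subset\Lambda_{\Phi^{-1}}$. The
embedding $i$ of a slice $M\times M\times\{t\}$ is thus non-characteristic, so
$i^{-1}K^\vee\simeq i^!K^\vee[1]$ by \cite[Prop.~5.4.13]{KS90}. The formula
$i^!\rhom(K,G)\simeq\rhom(i^{-1}K,i^!G)$ now shows that $(K^\vee)_t$ is the dual
kernel of $K_t$, which is $\cor_\Delta$ for $t=0$. Hence $K^\vee$ is a
quantization of $\Phi^{-1}$ and Theorem~\ref{th:main}~(ii) applies to it. The
remaining assertions of loc.\ cit.\ are contained in Lemmas~\ref{le:support}
and~\ref{le:unit} and in Theorem~\ref{th:main}~(iii).
\end{remark}

\begin{example}
Take $M=\R^n$, $I=\R$, $W=M\times M$ and $v_y(x)=x-y$. The flow of any
homogeneous Hamiltonian $f(\xi)$ independent of $x$ has $\Xi=\eta$. It is
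therefore small, and its quantization is given for all times by~\eqref{eq:P},
with
\[
S=\langle\eta,x-y\rangle-tf(\eta).
\]
Let $f=-|\xi|$. The fiber of $Z$ over $(x,y,t)$ is $\R^n$ if $|x-y|\le t$, and
$\{0\}$ if $|x-y|<-t$. Otherwise it is the complement of a non-empty open convex
cone, or a non-zero closed convex cone containing no line, and its cohomology
with compact support vanishes. Hence $K_t\simeq\cor_{\{|x-y|\le t\}}$ for $t\ge0$
and $K_t\simeq\cor_{\{|x-y|<-t\}}[n]$ for $t<0$, in agreement with
\cite[Ex.~3.10]{GKS12}.
\end{example}

\appendix
\section{Appendix: homogeneous Hamiltonians}

We include the two classical facts used in Lemma~\ref{le:factor}. A
\emph{homogeneous Hamiltonian} is a $\mathrm{C}^\infty$-function $g$ on
$\dTM\times I$ which is homogeneous of degree $1$ in the fibers. Its flow is
that of the vector field $H_{g_t}$ defined by $\iota_{H_{g_t}}d\alpha=-dg_t$,
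where $g_t=g(\cdot,t)$.

\begin{lemma}\label{le:flow}
\begin{enumerate}[{\rm(i)}]
\item Each $\Phi\in\GG$ is the flow of the homogeneous Hamiltonian $f$ given by
$f(\phi_t(p),t)=h_\Phi(p,t)$.
\item Let $g$ be a homogeneous Hamiltonian which vanishes for $(\pi(p),t)$
outside a compact subset of $M\times I$. Then its flow is defined on all of $I$
and belongs to $\GG$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vector field $w_t=(\partial_t\phi_t)\circ\phi_t^{-1}$ preserves $\alpha$
and $f_t=\langle\alpha,w_t\rangle$. Cartan's formula gives
$df_t+\iota_{w_t}d\alpha=0$.

\smallskip\noindent
(ii) The field $H_{g_t}$ is invariant under dilations. Hence $H_{g_t}(\log|p|)$
is homogeneous of degree $0$, and it is bounded by the hypothesis on $g$. A
non-constant trajectory stays over a compact subset of $M$, so in bounded time
it stays in a compact subset of $\dTM$. The flow is therefore defined on $I$. It
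is symplectic and commutes with dilations.
\end{proof}

\end{document}
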